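\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Amb}{\mathbb{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caD}{\mathcal{D}}
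\newcommand{\caE}{\mathcal{E}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\scZ}{\mathscr{Z}}

\title{\bf Non-Abelian Self-Dual Tensor Fields\\ from Ambitwistor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a twistor description of self-dual 3-forms in six dimensions coupled to non-abelian gauge fields of arbitrary curvature. The known Penrose--Ward transforms for higher bundles produce only fake-flat connections. To remove this restriction, we work on the space of super null lines of $\mathcal N=(1,0)$ superspace. We prove that holomorphic string bundles on this space, subject to Ward's usual triviality condition, are equivalent to adjusted connections solving the superspace field equations of tensor multiplets coupled to a Yang--Mills multiplet. This holds for every complex gauge group, every invariant bilinear form and every convex domain. The tensor multiplet scalar appears as the coefficient of the contact form. We also prove that every holomorphic gauge field arises in this way.
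\end{abstract}

\tableofcontents

\section{Introduction and results}

\paragraph{Motivation.}
Ward's correspondence identifies instantons in four dimensions with holomorphic bundles on twistor space~\cite{War77}. The six-dimensional counterpart of an instanton is a 2-form potential with self-dual curvature, the characteristic field of the superconformal theories on M5-branes. Abelian fields of this kind correspond to holomorphic gerbes on a space of null 3-planes~\cite{Cha98,MRT12,SW13}. A basic problem in higher gauge theory is to extend this correspondence to interacting, non-abelian fields.

Penrose--Ward transforms have been constructed for principal 2-bundles~\cite{SW14} and for more general higher bundles~\cite{JSW15,JSW16}. The resulting connections are fake flat, and it was later found that a fake-flat connection for a crossed module is locally gauge equivalent to an abelian one~\cite{Gas20,SS20a}. The interacting models known from physics~\cite{BSS96,SSW11,SS18} are of a different type. Their basic bosonic equations are
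\begin{equation}\label{eq:intro}
 H=\dd B+\cs(A)~,\qquad \dd H=\langle F,F\rangle~,\qquad H=\star H~,
\end{equation}
where the curvature $F$ of $A$ need not vanish. Geometrically, $(A,B)$ is an adjusted connection~\cite{SSS09,SS20a}. To our knowledge, no twistor description of such fields has been given. The obstacle is elementary. A holomorphic bundle on the space of null 3-planes yields a connection that is flat on each plane. The bivectors tangent to these planes span the irreducible module $\wedge^2\CC^6$, so $F=0$.

Null lines do not have this defect. Bundles on the space of null lines, known as ambitwistor space, describe arbitrary connections~\cite{Wit78,IYG78}. Integrability along super null lines gives the constraints of super Yang--Mills theory~\cite{Wit86}; see~\cite{Dev86} for six dimensions. A 2-form, however, restricts to zero on a line. In ten dimensions, constraints on $H$ and its Chern--Simons term were obtained instead from integrability conditions in loop superspace~\cite{BHP91,BDS91}, see also~\cite{How91}. These papers are the closest precursors of our construction, but they do not encode solutions in bundles on a finite-dimensional twistor space.

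\paragraph{Key results.}
Our twistor space is the space $\Amb$ of super null lines of $\mathcal N=(1,0)$ superspace, which has dimension $9|4$. On it we place holomorphic string bundles, by which we mean torsors under the sheaf of gauge transformations of~\eqref{eq:intro}. These are the cocycles describing the string algebroids of~\cite{GRT20}.

A string bundle on $\Amb$ records the restriction of $B$ to each line together with its components with one transverse leg. The Chern--Simons term is what makes this information independent of the transverse components of $A$. We establish the corresponding descent theory in Section~\ref{sec:descent}.

The main result is Theorem~\ref{thm:main}. It states that string bundles on $\Amb$ whose underlying principal bundle is trivial on the quadric of null lines through each point are equivalent to solutions of the superspace equations of Bergshoeff, Sezgin and Sokatchev~\cite{BSS96}. The gauge group is any complex Lie group, and the number of tensor multiplets is arbitrary. No field equation and no further triviality condition is imposed on the twistor side.

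\paragraph{Applications.}
In Section~\ref{sec:solutions}, we derive the self-duality equation and prove an existence theorem: every principal bundle on $\Amb$ satisfying the above condition lifts to a string bundle. As a consequence, \emph{every} holomorphic connection on a convex domain in $\CC^6$ is the gauge field of a solution of~\eqref{eq:intro} coming from $\Amb$. Free tensor multiplets and non-abelian self-dual strings are special cases.

\section{Adjusted connections on superspace}

We work in the holomorphic category throughout. Differential forms on a supermanifold are graded commutative with respect to the total parity, the sum of form degree and Grassmann parity, and a $p$-form field has total parity $p$. To allow for non-zero fermions, all structure sheaves may be tensored with a fixed finite-dimensional Grassmann algebra of constants. We suppress it in the notation.

\subsection{String connections and string bundles}

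Fix a complex Lie group $\sfG$ with Lie algebra $\frg$, a finite-dimensional vector space $\fra$, and a $\sfG$-invariant symmetric bilinear map $\langle-,-\rangle:\frg\times\frg\to\fra$. An \underline{adjusted connection} is a pair of a $\frg$-valued 1-form $A$ and an $\fra$-valued 2-form $B$, with curvatures
\begin{equation}
 F=\dd A+\tfrac12[A,A]~,\qquad H=\dd B+\cs(A)~,\qquad
 \cs(A)=\langle A,F\rangle-\tfrac16\langle A,[A,A]\rangle~.
\end{equation}
These satisfy $\dd F=-[A,F]$ and $\dd H=\langle F,F\rangle$. For any $\frg$-valued 1-form $\alpha$, expanding $\cs(A+\alpha)$ gives
\begin{equation}\label{eq:shift}
 H(A+\alpha,B+\langle A,\alpha\rangle)
 =H(A,B)+2\langle\alpha,F\rangle+\langle\alpha,\dd\alpha+[A,\alpha]\rangle
 +\tfrac13\langle\alpha,[\alpha,\alpha]\rangle~.
\end{equation}

Write $j_g=g^{-1}\dd g$. A \underline{gauge transformation} is a pair $(g,b)$ of a $\sfG$-valued function and an $\fra$-valued 2-form with $\dd b+\cs(j_g)=0$. It acts by
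\begin{equation}\label{eq:action}
 (A,B)\cdot(g,b)=\big(\Ad_g^{-1}A+j_g~,~B+b+\langle j_g,\Ad_g^{-1}A\rangle\big)~.
\end{equation}
Applying~\eqref{eq:shift} to the pair $(j_g,B+b)$ with $\alpha=\Ad_g^{-1}A$ shows that $H$ is invariant. On a supermanifold $Y$, gauge transformations form a sheaf of groups $\scG_Y$ with product
\begin{equation}
 (g_1,b_1)(g_2,b_2)=\big(g_1g_2~,~b_1+b_2+\langle j_{g_2},\Ad_{g_2}^{-1}j_{g_1}\rangle\big)~,
\end{equation}
and~\eqref{eq:action} is a right action. By the Poincar\'e lemma, we have a central extension of sheaves
\begin{equation}\label{eq:extension}
 0\longrightarrow\Omega^2_{\rm cl}\otimes\fra\longrightarrow\scG_Y\longrightarrow\caO_Y(\sfG)\longrightarrow1~.
\end{equation}

\begin{definition}
A \underline{string bundle} on $Y$ is a right $\scG_Y$-torsor. Its \underline{underlying bundle} is the principal $\sfG$-bundle induced by~\eqref{eq:extension}.
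\end{definition}

A 1-form gauge parameter $\Lambda$ enters here through $b=\dd\Lambda$, so the higher gauge transformations have been divided out. For the relation to Courant algebroids and principal 2-bundles, see~\cite{GRT20,SXZ17}.

\begin{remark}\label{rem:skeletal}
The above covers all adjusted skeletal Lie 2-algebras $\fra\xrightarrow{0}\frg$. For these, the adjustment relations of~\cite[Section~2.3]{GST25} say that $\frg$ acts trivially on $\fra$ and that the ternary bracket is
\[
 \mu_3(X_1,X_2,X_3)=\kappa_1([X_1,X_2],X_3)-\kappa_1(X_1,[X_2,X_3])+\kappa_1(X_2,[X_1,X_3])~,
\]
where $\kappa_1:\frg\times\frg\to\fra$ is the adjustment. Setting $X_2=X_3$ shows that the symmetric part of $\kappa_1$ is invariant; call it $-\langle-,-\rangle$. The adjusted curvature $\dd B-\frac16\mu_3(A,A,A)-\kappa_1(A,F)$ then equals $\dd(B+\frac12\kappa_1(A,A))+\cs(A)$.
\end{remark}

\subsection{Superspace}

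Let $S=\CC^4$ with volume form $\vol$, and let $R=\CC^2$ with symplectic form $\varepsilon$. Complexified space-time is $V=\wedge^2S$ with metric $(v,w)=\vol(v\wedge w)$. Its null vectors are the decomposable bivectors. The formula
\begin{equation}
 \Gamma(s\otimes u,s'\otimes u')=\varepsilon(u,u')\,s\wedge s'
\end{equation}
defines a symmetric $V$-valued bilinear map on $S\otimes R$, and the values $\Gamma(\kappa,\kappa)$ are exactly the null vectors.

Fix a non-empty convex open set $U_0\subset V$, and put $U=U_0\times\Pi(S\otimes R)$ with coordinates $(x,\theta)$. A frame is given by the translations $\partial_v$, $v\in V$, and the odd vector fields
\begin{equation}
 D_\kappa=\partial^\theta_\kappa+\tfrac12\partial_{\Gamma(\kappa,\theta)}~,\qquad
 [D_\kappa,D_{\kappa'}]=\partial_{\Gamma(\kappa,\kappa')}~,\qquad \kappa,\kappa'\in S\otimes R~.
\end{equation}
The dual coframe consists of the anticommuting forms $e=\dd x-\frac12\Gamma(\lambda,\theta)$ and the commuting forms $\lambda=\dd\theta$. We write $\omega_{p,q}$ for the part of a form of degree $p$ in $e$ and degree $q$ in $\lambda$. Then
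\begin{equation}
 \dd=\dd_V+\dd_S+t~,
\end{equation}
where $\dd_V=\partial_e$ and $\dd_S=D_\lambda$ act on the coefficients, and $t$ is the algebraic derivation with $te=-\frac12\Gamma(\lambda,\lambda)$ and $t\lambda=0$. Their bidegrees are $(1,0)$, $(0,1)$ and $(-1,2)$.

The contractions are the odd derivation $\iota_v=v\cdot\partial/\partial e$ and the even derivation $\iota_\kappa=\kappa\cdot\partial/\partial\lambda$. Put $L_\kappa=[\iota_\kappa,\dd]$. Evaluation on generators gives $[\iota_\kappa,L_\kappa]=-\iota_{\Gamma(\kappa,\kappa)}$, and hence
\begin{equation}\label{eq:cartan}
 \begin{aligned}
 \iota_\kappa^2\,\dd&=\dd\,\iota_\kappa^2+2L_\kappa\iota_\kappa-\iota_{\Gamma(\kappa,\kappa)}~,\\
 \iota_\kappa^3\,\dd&=\dd\,\iota_\kappa^3+3L_\kappa\iota_\kappa^2-3\iota_{\Gamma(\kappa,\kappa)}\iota_\kappa~.
 \end{aligned}
\end{equation}
The same identities hold on the product of $U$ with a complex manifold if $\kappa$ is a function on the second factor.

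\subsection{Tensor multiplets}

\begin{definition}
A \underline{vector multiplet} is a $\frg$-valued 1-form $A$ on $U$ with $F_{0,2}=0$. A \underline{tensor multiplet} is an adjusted connection $(A,B)$ on $U$ together with an $\fra$-valued function $\Phi$ such that
\begin{equation}\label{eq:constraints}
 F_{0,2}=0~,\qquad H_{0,3}=0~,\qquad H_{1,2}=\tfrac12\Phi\,(e,\Gamma(\lambda,\lambda))~.
\end{equation}
The group $\scG_U(U)$ acts on tensor multiplets by~\eqref{eq:action}, leaving $\Phi$ fixed.
\end{definition}

The first constraint is that of~\cite{HST83}, and the full system is that of~\cite{BSS96}, see also~\cite{Ban13}. In components, these papers find a self-duality equation for $H$, a Dirac equation, and a wave equation for the scalar, all with sources quadratic in the vector multiplet. Our proofs use only~\eqref{eq:constraints}.

\section{String bundles on ambitwistor space}\label{sec:descent}

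As in Ward's construction, we first convert bundles on twistor space into connections on a correspondence space. The new point is the appropriate notion of relative flatness for $B$. It can be viewed as a cocycle form of the reduction of Courant algebroids~\cite{BCG07}.

\subsection{The double fibration}

Let $Q$ be the Grassmannian of 2-planes $K\subset S$. The map $K\mapsto\wedge^2K$ identifies it with the quadric of null directions in $V$, and we also write $K$ for the tautological bundle. On $X=U\times Q$, the vector fields $\partial_p$ with $p\in\wedge^2K$ and $D_\kappa$ with $\kappa\in K\otimes R$ span an involutive distribution $\caL$ of rank $1|4$. Its leaves are the super null lines.

For $U_0=V$, the leaves over $K$ are the cosets of a subgroup of the supertranslation group. The leaf space is therefore a bundle over $Q$ with fiber $\CC^{5|4}$. For general $U_0$, we define \underline{ambitwistor space} $\Amb$ as the open subspace of those leaves that meet $U$. This gives a double fibration
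\begin{equation}
 \Amb\xleftarrow{~~\pi~~}X=U\times Q\longrightarrow U~.
\end{equation}
The topological fibers of $\pi$ are intersections of complex lines with $U_0$, so they are convex. Each $x\in U_0$ determines a quadric $Q_x=\pi(\{x\}\times Q)$.

\begin{definition}
A principal $\sfG$-bundle on $\Amb$ is \underline{$U$-trivial} if it is trivial on $Q_x$ for every $x\in U_0$. A string bundle on $\Amb$ is $U$-trivial if its underlying bundle is.
\end{definition}

We will use that $\HH^q(Q,\Omega^p_Q)=0$ for $p\neq q$. In particular, all global forms on $X$ are pulled back from $U$. Applying this to $j_g$ and $b$ gives
\begin{equation}\label{eq:global-gauge}
 \scG_X(X)=\scG_U(U)~.
\end{equation}

\subsection{Relatively flat connections}

Let $\caI\subset\Omega^\bullet_X$ be the differential ideal generated by the 1-forms annihilating $\caL$. A $q$-form lies in the power $\caI^m$ if and only if it is annihilated by any $q-m+1$ contractions with sections of $\caL$.

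\begin{definition}
An adjusted connection on an open subset of $X$ is \underline{relatively flat} if $F\in\caI$ and $H\in\caI^2$. We identify relatively flat connections according to
\begin{equation}\label{eq:equivalence}
 (A,B)\sim(A+\alpha,B+\langle A,\alpha\rangle+\beta)~,\qquad\alpha\in\caI~,\quad\beta\in\caI^2~,
\end{equation}
and we denote by $\scZ$ the sheaf associated to the presheaf of equivalence classes $[A,B]$.
\end{definition}

This is an equivalence relation because $\langle\alpha,\alpha'\rangle\in\caI^2$ for $\alpha,\alpha'\in\caI$. It preserves relative flatness: $F$ changes by an element of $\caI$, and every correction term in~\eqref{eq:shift} has at least two factors in $\caI$. It is also compatible with gauge transformations, since
\begin{equation}
 \langle A,\alpha\rangle+\langle j_g,\Ad_g^{-1}\alpha\rangle=\langle\Ad_g^{-1}A+j_g,\Ad_g^{-1}\alpha\rangle~.
\end{equation}
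Hence $\scG_X$ acts on $\scZ$. Relative flatness can be tested in the odd directions alone.

\begin{lemma}\label{lem:odd}
An adjusted connection is relatively flat if and only if $\iota_\kappa^2F=0$ and $\iota_\kappa^2H=0$ for all local sections $\kappa$ of $K\otimes R$ over $Q$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Assume that they hold, and let $p$ be a local frame of $\wedge^2K$. By polarization, $\iota_\kappa\iota_{\kappa'}$ annihilates $F$ and $H$. Since $\iota_p^2=0$, only $\iota_p\iota_\kappa$ remains to be considered.

We have $\iota_\kappa^3\dd F=-3[\iota_\kappa A,\iota_\kappa^2F]=0$, so~\eqref{eq:cartan} gives $\iota_{\Gamma(\kappa,\kappa)}\iota_\kappa F=0$. For generic $\kappa\in K\otimes R$, the vector $\Gamma(\kappa,\kappa)$ is a non-zero multiple of $p$. Thus $\iota_p\iota_\kappa F=0$ for generic $\kappa$, and by linearity for all $\kappa$. This shows $F\in\caI$. It follows that $\dd H=\langle F,F\rangle\in\caI^2$, so $\iota_\kappa^3\dd H=0$. The same argument now gives $\iota_p\iota_\kappa H=0$.
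\end{proof}

\subsection{Descent}

The following Poincar\'e lemma identifies $\scZ$ with a sheaf of cosets.

\begin{lemma}\label{lem:poincare}
The sheaf $\scG_X$ acts transitively on the stalks of $\scZ$, and the stabilizer of $[0,0]$ is $\pi^{-1}\scG_{\Amb}$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be relatively flat. Then $A$ is flat along the fibers of $\pi$, so by the Frobenius theorem a local gauge transformation achieves $A\in\caI$. By~\eqref{eq:equivalence}, we may then take $A=0$, and so $\dd B\in\caI^2$.

Choose local coordinates in which $\pi$ is a projection, and let $h$ be the radial homotopy operator along the fibers. It preserves $\caI^2$, because contraction with a vertical vector field annihilates the generators of $\caI$. We have $\dd B=\dd h(\dd B)+\pi^*\gamma$ for a closed 3-form $\gamma$ on the base, and locally $\gamma=\dd\gamma'$. The form $\beta=h(\dd B)+\pi^*\gamma'$ lies in $\caI^2$, and $B-\beta$ is closed. Therefore $[0,B]=[0,0]\cdot(1,B-\beta)$, which proves transitivity.

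An element $(g,b)$ fixes $[0,0]$ if and only if $j_g\in\caI$ and $b\in\caI^2$. The first condition says that $g$ is locally pulled back from $\Amb$, and then so is $\dd b=-\cs(j_g)$. Given this, the second says that both $b$ and $\dd b$ are annihilated by $\caL$. This means that $b$ is locally pulled back as well.
\end{proof}

\begin{proposition}\label{prop:descent}
The groupoid of string bundles on $\Amb$ whose pull-back to $X$ is trivializable is equivalent to the action groupoid of $\scG_U(U)$ on $\scZ(X)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:torsors}, string bundles on $\Amb$ are equivalent to $\pi^{-1}\scG_{\Amb}$-torsors on $X$. Those that become trivial as $\scG_X$-torsors are the reductions of the trivial $\scG_X$-torsor to the subgroup $\pi^{-1}\scG_{\Amb}$. By Lemma~\ref{lem:poincare}, these reductions correspond bijectively to sections $z\in\scZ(X)$ via
\begin{equation}
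 \scT_z=\{\,\tau\in\scG_X~|~z\cdot\tau=[0,0]\,\}~.
\end{equation}
An isomorphism $\scT_z\to\scT_{z'}$ is left multiplication by an element $\gamma\in\scG_X(X)$ with $z'\cdot\gamma=z$. Now use~\eqref{eq:global-gauge}.
\end{proof}

The same argument applies locally. If $\scP$ is a string bundle on $\Amb$, then each local section $\tau$ of $\pi^*\scP$ determines a local section $z(\tau)$ of $\scZ$, with $z(\tau\gamma)=z(\tau)\cdot\gamma$.

\section{The Penrose--Ward transform}

Two steps remain. We compute $\scZ(X)$ in terms of fields on $U$, and we show that the hypothesis of Proposition~\ref{prop:descent} is equivalent to $U$-triviality.

\subsection{Relative forms}

By the Borel--Weil theorem, $\HH^0(Q,\wedge^2K^*)=V^*$ and $\HH^0(Q,K^*)=S^*$. Restriction to $\caL$ is therefore an isomorphism
\begin{equation}\label{eq:one-forms}
 \Omega^1(U)\xrightarrow{~\cong~}\HH^0(X,\Omega^1_X/\caI)~.
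\end{equation}

For 2-forms, there are additional sections. Choose locally on $Q$ a frame $p$ of $\wedge^2K$ and a $V$-valued function $\bar p$ with $(p,\bar p)=1$. For $\psi\in S\otimes R$, put
\begin{equation}
 \varpi=(\bar p,e)\,(p,e)~,\qquad c_\psi=(\bar p,e)\,(p,\Gamma(\lambda,\psi))~.
\end{equation}
For $\kappa\in K\otimes R$, we find
\begin{equation}\label{eq:contractions}
 \iota_\kappa\varpi=0~,\quad\iota_p\varpi=(p,e)~,\quad
 \iota_\kappa c_\psi=0~,\quad\iota_pc_\psi=(p,\Gamma(\lambda,\psi))~.
\end{equation}
A 2-form is determined modulo $\caI^2$ by its contractions with $\caL$. Hence $\varpi$ and $c_\psi$ define global sections of $\Omega^2_X/\caI^2$, independent of all choices. Note that $(p,e)$ is the contact form of ambitwistor space.

\begin{lemma}\label{lem:two-forms}
Every global section of $\Omega^2_X/\caI^2$ has a unique expression
\begin{equation}
 b=B+\Phi\varpi+c_\psi~,
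\end{equation}
where $B$ is a 2-form, $\Phi$ a function and $\psi$ an $S\otimes R$-valued function on $U$. If $\dd b$ is congruent modulo $\caI^2$ to a form on $U$, then $\psi=0$.
\end{lemma}

\begin{proof}
We begin with the last statement, for a section of the given form. Let $\xi$ be a vector tangent to $Q$. The operator $\iota_p\iota_\kappa\iota_\xi$ annihilates 3-forms in $\caI^2$ as well as forms on $U$. It also annihilates $\dd(\Phi\varpi)$, since $\iota_\xi\dd(\Phi\varpi)$ does not involve $\lambda$. Applied to $\dd c_\psi$, it gives $(\xi p,\Gamma(\kappa,\psi))$ up to a sign, so this expression vanishes. Take $p=s_1\wedge s_2$, $\xi p=s_3\wedge s_2$ and $\kappa=s_1\otimes u$. We obtain $\vol(s_3\wedge s_2\wedge s_1\wedge\varepsilon(u,\psi))=0$ for all $s_i$ and $u$. Hence $\psi=0$.

For uniqueness, suppose that $b=0$. Then $\psi=0$ by what we have just shown. Equation~\eqref{eq:contractions} gives $\iota_\kappa B=0$ for all $\kappa$, and $\iota_pB=-\Phi\,(p,e)$ for all null $p$, hence for all $p\in V$. The two sides of the last equation are an antisymmetric and a symmetric bilinear form on $V$. So $B=0$ and $\Phi=0$.

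For existence, we count dimensions. The sheaf $\Omega^2_X/\caI^2$ is the pull-back of a vector bundle on $Q$. We have found $15+48+36$ sections of this bundle from $B$, one from $\Phi$ and eight from $\psi$, and these $108$ sections are linearly independent. By Lemma~\ref{lem:count}, there are no others.
\end{proof}

\subsection{The constraints}

\begin{proposition}\label{prop:constraints}
The map $(A,B,\Phi)\mapsto[A,B+\Phi\varpi]$ is a $\scG_U(U)$-equivariant bijection from the set of tensor multiplets to $\scZ(X)$.
\end{proposition}

\begin{proof}
Consider arbitrary fields $A$, $B$, $\Phi$ on $U$. The 3-form curvature of $(A,B+\Phi\varpi)$ is $\hat H=H+\dd(\Phi\varpi)$. By~\eqref{eq:cartan} and~\eqref{eq:contractions},
\begin{equation}
 \iota_\kappa^2\hat H=\iota_\kappa^2H-\Phi\,(\Gamma(\kappa,\kappa),e)
\end{equation}
for $\kappa\in K\otimes R$. Since $\dim R=2$, every $\kappa\in S\otimes R$ lies in $K\otimes R$ for some $K$. By Lemma~\ref{lem:odd}, relative flatness is therefore equivalent to
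\begin{equation}
 \iota_\kappa^2F=0~,\qquad\iota_\kappa^2H=\Phi\,(\Gamma(\kappa,\kappa),e)\qquad\text{for all }\kappa\in S\otimes R~.
\end{equation}
These are the constraints~\eqref{eq:constraints}. So the map is well defined, and it is equivariant by~\eqref{eq:action}.

Now let $z\in\scZ(X)$, with local representatives $(A_i,B_i)$. The $A_i$ agree modulo $\caI$, so by~\eqref{eq:one-forms} they are congruent to a unique 1-form $A$ on $U$. Using~\eqref{eq:equivalence}, we arrange that $A_i=A$. The $B_i$ are then unique modulo $\caI^2$ and define a global section $b$ of $(\Omega^2_X/\caI^2)\otimes\fra$ with $\dd b+\cs(A)\in\caI^2$. By Lemma~\ref{lem:two-forms}, $b=B+\Phi\varpi$ for unique $B$ and $\Phi$. The first part of the proof shows that $(A,B,\Phi)$ is a tensor multiplet.
\end{proof}

\subsection{Triviality on the correspondence space}

A string bundle on $X$ can be non-trivial even when its underlying bundle is trivial. The odd directions of $\caL$ exclude this for bundles coming from $\Amb$.

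\begin{proposition}\label{prop:trivial}
A string bundle $\scP$ on $\Amb$ is $U$-trivial if and only if $\pi^*\scP$ is trivializable.
\end{proposition}

\begin{proof}
One direction is immediate. For the other, let $P$ be the underlying bundle of $\pi^*\scP$, and let $P_0$ be its restriction to $U_0\times Q$. The adjoint bundle of $P_0$ has vanishing $\HH^1$ on each $\{x\}\times Q$. Since $U_0$ is Stein, Grauert's base change theorem gives $\HH^1(U_0\times Q,\mathrm{ad}\,P_0)=0$. Thus $P_0$ has a holomorphic connection in the directions of $U_0$. Parallel transport along the segments issuing from a point of $U_0$ shows that $P_0$ is trivial. The trivialization extends to $P$ order by order in the odd coordinates, because $\HH^1(U_0\times Q,\caO)=0$.

Lift this trivialization to local sections $\tau_i$ of $\pi^*\scP$. Then $\tau_j=\tau_i\cdot(1,b_{ij})$ for a cocycle of closed 2-forms $b_{ij}$. The 1-form parts of the $z(\tau_i)$ agree modulo $\caI$. By~\eqref{eq:one-forms}, we can therefore write $z(\tau_i)=[A,B_i]$ with a common $A$, and then
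\begin{equation}\label{eq:cocycle-trivial}
 b_{ij}\equiv B_j-B_i\mod\caI^2~.
\end{equation}

By the K\"unneth formula, $\HH^1(X,\Omega^2_X)=\Omega^1(U)\otimes\omega$, where $\omega\in\HH^1(Q,\Omega^1_Q)$ is the hyperplane class. So $(b_{ij})$ has class $\sigma\otimes\omega$ for an $\fra$-valued 1-form $\sigma$ on $U$. As the $b_{ij}$ are closed, $\dd\sigma\otimes\omega$ vanishes in $\HH^1(X,\Omega^3_X)$, and $\sigma$ is closed.

Let $s\in S$ be non-zero, choose a hyperplane $S'\subset S$ containing it, and consider the projective line $\ell=\{K~|~s\in K\subset S'\}$ in $Q$. Along $\ell$, the constant spinor $\kappa=s\otimes u$ lies in $K\otimes R$. Applying $\iota_\kappa$ and restricting to the tangent directions of $\ell$ thus annihilates the 2-forms in $\caI^2$. By~\eqref{eq:cocycle-trivial}, $\iota_\kappa\sigma\otimes\omega|_\ell=0$. Since $\omega|_\ell\neq0$, we get $\iota_\kappa\sigma=0$, and this extends to all $\kappa\in S\otimes R$ by linearity. Equation~\eqref{eq:cartan} then gives $\iota_{\Gamma(\kappa,\kappa)}\sigma=-\iota_\kappa^2\dd\sigma=0$. Hence $\sigma=0$.

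Consequently, $b_{ij}=\beta_j-\beta_i$ for local 2-forms $\beta_i$. The $\dd\beta_i$ form a global closed 3-form. It comes from $U$, so it equals $\dd\beta$ for a 2-form $\beta$ on $U$. The sections $\tau_i\cdot(1,\beta-\beta_i)$ agree on overlaps and trivialize $\pi^*\scP$.
\end{proof}

\subsection{The correspondence}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\sfG$ be a complex Lie group with an invariant symmetric bilinear map $\frg\times\frg\to\fra$, and let $U_0\subset\CC^6$ be non-empty, open and convex. The groupoid of $U$-trivial string bundles on the ambitwistor space $\Amb$ is equivalent to the groupoid of solutions $(A,B,\Phi)$ of~\eqref{eq:constraints} on $U$ and their gauge transformations.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:trivial} and~\ref{prop:descent}, the first groupoid is equivalent to the action groupoid of $\scG_U(U)$ on $\scZ(X)$. Proposition~\ref{prop:constraints} identifies this with the second.
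\end{proof}

For $\fra=0$, this is the familiar correspondence between $U$-trivial principal bundles and vector multiplets. By construction, passing to the underlying bundle corresponds to forgetting $B$ and $\Phi$.

\section{Field equations and solutions}\label{sec:solutions}

We now check that the fields of Theorem~\ref{thm:main} satisfy~\eqref{eq:intro}, and we show that their curvature $F$ is unrestricted.

\subsection{Self-duality}

The subspaces $\wedge^2S'\subset V$, for hyperplanes $S'\subset S$, form one of the two families of null 3-planes. We orient $V$ such that a 3-form is self-dual precisely when it vanishes on all of them.

\begin{proposition}\label{prop:self-dual}
Let $(A,B,\Phi)$ be a tensor multiplet, and let a prime denote the restriction of forms to the distribution $\wedge^2S'\oplus(S'\otimes R)$. Then
\begin{equation}\label{eq:self-dual}
 tH'_{3,0}=\langle F'_{1,1},F'_{1,1}\rangle~.
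\end{equation}
These equations express the anti-self-dual part of $H_{3,0}$ as a bilinear in the gaugino $F_{1,1}$. In the absence of odd constants, the restriction of $(A,B)$ to $U_0$ solves~\eqref{eq:intro}.
\end{proposition}

\begin{proof}
The distribution is involutive, so restriction to it commutes with $\dd$. As $\wedge^2S'$ is null, $H'_{0,3}=0$ and $H'_{1,2}=0$. For fixed $K\subset S'$, the form $(p,e)$ restricts to zero, and hence so does $\dd(\Phi\varpi)$. Relative flatness then gives $\iota_p\iota_\kappa H'=0$ for $p\in\wedge^2K$ and $\kappa\in K\otimes R$. Any two independent vectors $p,\tilde p\in\wedge^2S'$ belong to planes with $K+\tilde K=S'$. It follows that $\iota_p\iota_{\tilde p}\iota_\kappa H'=0$ for all $\kappa\in S'\otimes R$, that is, $H'_{2,1}=0$.

The $(2,2)$-part of $\dd H'=\langle F',F'\rangle$ is now~\eqref{eq:self-dual}. It determines $H'_{3,0}$, because the vectors $\Gamma(\kappa,\kappa)$ with $\kappa\in S'\otimes R$ span $\wedge^2S'$. Finally, the coefficients of $F_{1,1}$ are odd functions. Without odd constants they vanish at $\theta=0$, and so $H|_{U_0}$ is self-dual.
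\end{proof}

\subsection{Existence of solutions}

For a form $\omega$ on $U$, let $\omega^\circ$ be the result of substituting $\lambda=s\otimes u$. Every polynomial of bidegree $(q,q)$ in $(s,u)$ arises from a polynomial of degree $q$ in $\lambda$. The ideal of polynomials vanishing on all $s\otimes u$ is generated by the $2\times2$ minors of $\lambda$, which are the components of $\Gamma(\lambda,\lambda)$. Hence a $(0,q)$-form satisfies $\omega^\circ=0$ if and only if it lies in the image of $t$.

Let $C^m_n$ be the space of polynomials of bidegree $(m,m+n)$ in $(s,u)$ with coefficients in $\caO(U)$. The operator $\delta=D_{s\otimes u}$ squares to zero and makes $C^\bullet_n$ a complex. Lemma~\ref{lem:vanishing} shows that
\begin{equation}\label{eq:vanishing}
 \HH^m(C^\bullet_0)=0\quad\text{for }m\geq2~,\qquad\HH^1(C^\bullet_1)=\HH^1(C^\bullet_2)=0~.
\end{equation}
The first statement also holds with $\delta$ replaced by $\delta_0=\partial^\theta_{s\otimes u}$.

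Part~(i) of the next theorem is the known fact that the vector multiplet is off shell~\cite{HST83}. We include its proof for completeness.

\begin{theorem}\label{thm:existence}
{\rm(i)} Every $\frg$-valued 1-form $a$ on $U_0$ is the restriction of a vector multiplet. {\rm(ii)} Every vector multiplet $A$ extends to a tensor multiplet $(A,B,\Phi)$.
\end{theorem}

\begin{proof}
(i) Start with the pull-back $A$ of $a$ to $U$, for which $F_{0,2}=O(\theta^2)$. Suppose that $F_{0,2}^\circ=O(\theta^j)$ with $j\geq2$. The Bianchi identity gives $\delta F^\circ_{0,2}+[A^\circ_{0,1},F^\circ_{0,2}]=0$, so the term of order $j$ is $\delta_0$-closed and hence $\delta_0$-exact. We remove it by adding to $A$ a $(0,1)$-form of order $j+1$. After finitely many steps, $F^\circ_{0,2}=0$. Then $F_{0,2}=-t\alpha$ for a $(1,0)$-form $\alpha=O(\theta^2)$, and $A+\alpha$ is a vector multiplet. All corrections vanish at $\theta=0$.

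(ii) We start with $B=0$ and correct it in three steps. The form $\langle F,F\rangle$ has no components of type $(0,4)$ or $(1,3)$, so at every stage
\begin{equation}\label{eq:bianchi}
 \dd_SH_{0,3}+tH_{1,2}=0~,\qquad\dd_VH_{0,3}+\dd_SH_{1,2}+tH_{2,1}=0~.
\end{equation}

\emph{Step 1.} The first equation gives $\delta H^\circ_{0,3}=0$. By~\eqref{eq:vanishing}, adding a $(0,2)$-form to $B$ achieves $H^\circ_{0,3}=0$. Adding a $(1,1)$-form then achieves $H_{0,3}=0$.

\emph{Step 2.} Regard $h=H^\circ_{1,2}$ as an element of $C^2_0\otimes\wedge^2S^*$. By~\eqref{eq:bianchi}, we now have $\delta h=0$ and $tH_{1,2}=0$. Expanding the latter to first order around $\lambda=s\otimes u$ gives $h(s\wedge s')=0$ for all $s'$. Thus $i_sh=0$, where $i_s$ denotes contraction with $s$ on $\wedge^\bullet S^*$. We let $\delta$ act on coefficients only, so that it commutes with $i_s$.

The Koszul complex $(\CC[s]\otimes\wedge^\bullet S^*,i_s)$ is exact in positive exterior degree. We therefore obtain, in turn,
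\begin{equation}
 h=i_s\chi~,\qquad\delta\chi=i_s\gamma~,\qquad\delta\gamma=0
\end{equation}
with $\chi\in C^1_1\otimes\wedge^3S^*$ and $\gamma\in C^1_2\otimes\wedge^4S^*$. By~\eqref{eq:vanishing}, $\gamma=\delta\gamma'$. Then $\chi-i_s\gamma'$ is closed, so it equals $\delta\rho$ for some $\rho\in C^0_1\otimes\wedge^3S^*$. Hence $h=\delta(i_s\rho)$.

The expression $i_s\rho$ is bilinear in $s$ and $u$, so it equals $\beta^\circ$ for a unique $(1,1)$-form $\beta$. Writing $\lambda=s_1\otimes u_1+s_2\otimes u_2$, we see that $t\beta$ is proportional to $\sum_i\rho(u_i)(s_i\wedge s_1\wedge s_2)=0$. Adding $\beta$ to $B$ with the appropriate sign thus preserves $H_{0,3}=0$ and achieves $H^\circ_{1,2}=0$.

\emph{Step 3.} We can now write $H_{1,2}=\frac12m(e,\Gamma(\lambda,\lambda))$, where $m$ is a function with values in $\fra$-valued bilinear forms on $V$. The equation $tH_{1,2}=0$ says that $m(p,p)=0$ for all null $p$. So the symmetric part of $m$ is $\Phi\,(-,-)$ for some function $\Phi$. The antisymmetric part contributes the image under $t$ of a $(2,0)$-form. Subtracting this form from $B$ gives~\eqref{eq:constraints}.
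\end{proof}

\begin{corollary}
Every $U$-trivial principal $\sfG$-bundle on $\Amb$ underlies a string bundle. For every holomorphic $\frg$-valued 1-form $a$ on $U_0$, there is a $U$-trivial string bundle on $\Amb$ whose transform restricts on $U_0$ to a solution of~\eqref{eq:intro} with gauge field $a$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:existence} with Proposition~\ref{prop:self-dual}.
\end{proof}

\subsection{Examples}

\paragraph{Free tensor multiplets.}
For trivial $\sfG$, Theorem~\ref{thm:main} identifies $\HH^1(\Amb,\Omega^2_{\rm cl}\otimes\fra)$ with the space of free tensor multiplets modulo gauge transformations. For general $\sfG$, the extension~\eqref{eq:extension} shows that the lifts of a given $U$-trivial principal bundle form, up to isomorphism, an affine space over this group. This reflects the freedom to add a free tensor multiplet to a solution.

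\paragraph{Self-dual strings.}
Split $V=\CC^4\oplus\CC^2$ orthogonally, and suppose that $U_0$ and $a$ are pulled back from $\CC^4$. The wave operator is still surjective on functions that are constant along $\CC^2$. Lemma~\ref{lem:vanishing} therefore applies to these functions, and the proof of Theorem~\ref{thm:existence} gives a tensor multiplet invariant under translations along $\CC^2$. Let $\phi$ be the suitably normalized component of $B$ along $\wedge^2\CC^2$. Then self-duality implies
\begin{equation}
 \dd B+\cs(a)=\star\,\dd\phi\qquad\text{on }\CC^4\cap U_0~,
\end{equation}
the non-abelian self-dual string equation of~\cite{SS20b}.

\subsection{Comments on the scope of the results}

The correspondence describes the field equations of the tensor multiplets. The vector multiplet remains off shell, so the additional Yang--Mills-type equations of the Lagrangian models in~\cite{SSW11,SS18} are not encoded. The tensors are neutral under $\sfG$ and interact through the Chern--Simons term. By Remark~\ref{rem:skeletal}, this is forced for adjusted skeletal Lie 2-algebras. We do not treat the charged tensors of~\cite{SSW11}, which come with 3-form potentials, and we make no claim about $\mathcal N=(2,0)$ supersymmetry.

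\appendix

\section{Torsors along a submersion}

\begin{lemma}\label{lem:torsors}
Let $\pi:X\to Y$ be a continuous surjection that is locally a projection $W\times\Delta\to W$, with $\Delta$ a disc, and whose fibers are connected and simply connected. For any sheaf of groups $\scG$ on $Y$, the functor $\pi^{-1}$ is an equivalence from $\scG$-torsors to $\pi^{-1}\scG$-torsors.
\end{lemma}

\begin{proof}
Since the fibers are connected, $\pi_*\pi^{-1}$ is the identity on sheaves of sets, and the functor is fully faithful. It remains to show that a $\pi^{-1}\scG$-torsor $\scT$ has sections over $\pi^{-1}(W)$ for small open sets $W$, as $\pi_*\scT$ is then a torsor with inverse image $\scT$.

Choose a section over a product neighborhood $W\times\Delta$. The restriction of $\scT$ to each fiber is locally constant, so the germs of this section continue uniquely along every fiber over $W$. The resulting family of germs is continuous. Indeed, a path in a fiber is covered by finitely many product neighborhoods on which $\scT$ is trivial, and these also compute the continuation in all nearby fibers.
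\end{proof}

\section{Homogeneous bundles on the quadric}

Let $N\subset S^*$ be the annihilator of $K$. Write $[a,b|c,d]=\Sigma^{(a,b)}K^*\otimes\Sigma^{(c,d)}N$, where $\Sigma$ denotes Schur functors. The Borel--Weil theorem~\cite{Bot57} states that
\begin{equation}
 \HH^0(Q,[a,b|c,d])=
 \begin{cases}\Sigma^{(a,b,c,d)}S^*&\text{if }b\geq c~,\\0&\text{otherwise}~.\end{cases}
\end{equation}

\begin{lemma}\label{lem:count}
The vector bundle on $Q$ whose pull-back is $\Omega^2_X/\caI^2$ has at most $108$ linearly independent sections.
\end{lemma}

\begin{proof}
Let $V_1\subset V^*$ be the annihilator of $\wedge^2K$. Its composition factors are $K^*\otimes N$ and $\wedge^2N$. Also, $\Omega^1_Q=K\otimes N$. The bundle in question is the direct sum of
\begin{equation}
 \begin{aligned}
 E_{2,0}&=\wedge^2V^*/\wedge^2V_1~,&
 E_{1,1}&=\big((V^*\otimes S^*)/(V_1\otimes N)\big)\otimes R^*~,\\
 E_{0,2}&=\Sym^2(S^*\otimes R^*)/\Sym^2(N\otimes R^*)~,&
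 E_Q&=\big(\wedge^2K^*\oplus(K^*\otimes R^*)\big)\otimes\Omega^1_Q~.
 \end{aligned}
\end{equation}
Their composition factors, and the dimensions of the spaces of sections of these factors, are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
 &composition factors&sections\\\hline
$E_{2,0}$&$[2,1|1,0]+[1,1|1,1]$&$15+1$\\
$E_{1,1}$&$2\,[2,1|0,0]+4\,[1,1|1,0]+2\,[2,0|1,0]+2\,[1,0|1,1]$&$40+16+0+0$\\
$E_{0,2}$&$3\,[2,0|0,0]+[1,1|0,0]+4\,[1,0|1,0]$&$30+6+0$\\
$E_Q$&$[1,0|1,0]+2\,[1,-1|1,0]+2\,[0,0|1,0]$&$0+0+0$
\end{tabular}
\end{center}
The last column adds up to $108$, and $\HH^0$ is left exact.
\end{proof}

\section{A vanishing lemma}

The complexes $C^\bullet_n$ are familiar from harmonic superspace~\cite{HSW85} and from the pure spinor description of six-dimensional multiplets~\cite{HNSW22}. Let $\caD=\Sym\,V$ be the ring of differential operators on $V$ with constant coefficients, and let $\Box\in\caD$ be the wave operator. For a $\caD$-module $\caM$, put
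\begin{equation}
 C^m_n(\caM)=\caM\otimes\Lambda[\theta]\otimes\Sym^mS^*\otimes\Sym^{m+n}R^*~,\qquad\delta=D_{s\otimes u}~,
\end{equation}
where $\Lambda[\theta]$ is the Grassmann algebra on the eight odd coordinates.

The complexes of Section~\ref{sec:solutions} are obtained for $\caM=\caO(U_0)$, and their versions with $\delta_0$ by letting $V$ act trivially on this space. Every non-zero differential operator with constant coefficients is surjective on the holomorphic functions on a convex open set~\cite{Mar67}. Hence the following lemma implies~\eqref{eq:vanishing}.

\begin{lemma}\label{lem:vanishing}
For $n\geq0$ and $m\geq2$, we have $\HH^m(C^\bullet_n(\caM))=0$. If $\Box$ is surjective on $\caM$ and $n\geq1$, then also $\HH^1(C^\bullet_n(\caM))=0$.
\end{lemma}

\begin{proof}
Consider first the one-dimensional module $\CC_k$ on which $V$ acts through $k\in V^*$. For fixed $u\neq0$, the anticommuting operators $D_{s\otimes u}$ make $\Lambda[\theta]$ a free module of rank $16$ over $\wedge^\bullet S$, since this is true for their leading terms $\partial^\theta_{s\otimes u}$. The Koszul complex $\Lambda[\theta]\otimes\Sym^\bullet S^*$ is therefore exact in positive degrees and has a 16-dimensional kernel in degree zero. Varying $u$, we obtain an exact sequence of vector bundles
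\begin{equation}
 0\to\caE_k\to\Lambda[\theta]\otimes\caO\to\Lambda[\theta]\otimes S^*\otimes\caO(1)\to\Lambda[\theta]\otimes\Sym^2S^*\otimes\caO(2)\to\cdots
\end{equation}
on $\PP^1=\PP(R)$, with $\caE_k$ of rank $16$. Its twist by $\caO(n)$ is an acyclic resolution, so
\begin{equation}\label{eq:P1}
 \HH^m(C^\bullet_n(\CC_k))=\HH^m(\PP^1,\caE_k(n))~.
\end{equation}
This vanishes for $m\geq2$.

Now let $\caM$ be arbitrary. The operator $\delta_0$ lowers the degree in $\theta$ by one, while $\delta-\delta_0$ raises it by one. By the case $k=0$, the lowest term of a cocycle of degree $m\geq2$ is $\delta_0$-exact, so it can be removed by a coboundary. Iterating proves the first claim.

It follows that the functor $\caM\mapsto\HH^1(C^\bullet_n(\caM))$ is right exact. It also commutes with direct sums. Hence it equals $T_n\otimes_\caD\caM$ for the finitely generated module $T_n=\HH^1(C^\bullet_n(\caD))$.

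Suppose that $k$ is not null. The supercharges $\partial^\theta_\kappa-\frac12\partial_{\Gamma(\kappa,\theta)}$ anticommute with all $D_{\kappa'}$, so they act on $\caE_k$. They generate the Clifford algebra of the non-degenerate form $-k\circ\Gamma$ on $S\otimes R$, which is the algebra of $16\times16$ matrices. Therefore $\caE_k\cong\caO(d)^{\oplus16}$ for some $d$. The degree of $\caE_k$ does not depend on $k$, because these bundles form a vector bundle on $V^*\times\PP^1$. For $k=0$, we have $\caE_0=\wedge^\bullet(S^*\otimes\caO(-1))$, which has degree $-32$. Thus $d=-2$.

For $n\geq1$, equation~\eqref{eq:P1} now gives $T_n\otimes_\caD\CC_k=0$ for all non-null $k$. By Nakayama's lemma and the Nullstellensatz, a power of $\Box$ annihilates $T_n$. If $\Box$ is surjective on $\caM$, it follows that $T_n\otimes_\caD\caM=0$.
\end{proof}

\end{document}
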